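\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\anz}{anz}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inndiag}{Inndiag}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Finite groups with few character zeros have few characters of large degree}
\author{Claude}
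\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\anz(G)$ be the average number of zeros in a row of the character table of a finite group $G$. We prove that if $\anz(G)\le a$, then either $G$ has at most $8a$ nonlinear irreducible characters and $G'$ is nilpotent, or $G$ has a normal subgroup $N$ with $|G:N|$ and $|N'|$ bounded by a function of $a$. It follows that $\anz(G)$ bounds both the index and the derived length of the soluble radical. This answers questions raised by Moret\'o in 2021.
\end{abstract}

\section{Introduction}

By a theorem of Burnside, every nonlinear irreducible character of a finite group has a zero. One therefore expects a group with few zeros in its character table to be close to abelian. If $G$ has $k(G)$ conjugacy classes, put
\[
\anz(G)=\frac{\#\{\text{zero entries in the character table of }G\}}{k(G)}.
\]
This parameter was introduced by Madanha \cite{Mad}, who showed that $G$ is soluble if $\anz(G)<1$. Moret\'o \cite{Mor} classified the groups with $\anz(G)<1$ and asked what an arbitrary bound on $\anz(G)$ implies. He suggested that it might bound the derived length of a soluble group, and posed the weaker statement for the Fitting height as \cite[Question 5.1]{Mor}. He also suggested that the index of the Fitting subgroup $F(G)$ might be bounded when the average is taken over the nonlinear characters only. Earlier work is described in Subsection~\ref{s:discussion}.

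We settle these problems by means of a structure theorem for all finite groups.

\begin{thm}\label{t:main}
There is an increasing function $f$ on the natural numbers with the following property. If $a$ is a positive integer and $G$ is a finite group with $\anz(G)\le a$, then at least one of the following holds:
\begin{enumerate}[(a)]
\item $G'$ is nilpotent and $G$ has at most $8a$ nonlinear irreducible characters;
\item $G$ has a normal subgroup $N$ with $|G:N|\le f(a)$ and $|N'|\le f(a)$.
\end{enumerate}
In both cases, at most $f(a)$ irreducible characters of $G$ have degree greater than $f(a)$.
\end{thm}

We write $\Sol(G)$ for the soluble radical of $G$.

\begin{cor}\label{c:main}
There is an increasing function $g$ such that the following hold whenever $\anz(G)\le a$.
\begin{enumerate}[(1)]
\item The index $|G:\Sol(G)|$ and the derived length of $\Sol(G)$ are at most $g(a)$.
\item If $G$ is nilpotent, then $G$ has at most $g(a)$ nonlinear irreducible characters.
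\item If $G$ is nonabelian and its nonlinear irreducible characters vanish, on average, on at most $a$ classes, then $|G:F(G)|\le g(a)$.
\end{enumerate}
\end{cor}

For simple groups we use the idea by which Giudici, Morgan and Praeger \cite{GMP} proved that these groups have many classes of $p$-elements. A group of Lie type contains large cyclic subgroups on which the normaliser induces few automorphisms, so their generators fall into many classes. We show that many characters then take a value on these classes which is neither zero nor a root of unity, and that this forces many zeros elsewhere (Lemma~\ref{l:generators}).

Two further difficulties arise from working with an average. First, there is no evident way to pass a bound on $\anz(G)$ to quotients. We replace it by a weighted condition which does pass to quotients (Definition~\ref{d:sparse}). Second, a single character with many zeros contradicts nothing, so every step must produce many such characters. This matters most for normal $p$-subgroups, where we play an orbit count against Kreknin's theorem on Lie rings (Lemma~\ref{l:pgroup}). The proof depends on the classification of finite simple groups, and we make no attempt to estimate $f$.

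Section~\ref{s:prep} contains the counting lemmas and the results we quote. Nonabelian chief factors are treated in Section~\ref{s:simple}. Section~\ref{s:large} deals with groups in which $|G:G'|$ is large, and shows that all other groups contain an element with small centraliser. Those groups are analysed in Section~\ref{s:small}, and the proofs are assembled in Section~\ref{s:proof}.

\subsection{Commentary on earlier bounds}\label{s:discussion}

Previous structure theorems assume a bound on the number of zeros in \emph{every} row or in \emph{every} column. Either assumption bounds $\anz(G)$. For columns, Moret\'o and Sangroniz \cite{MS2} bounded the number of nonlinear irreducible characters. For rows, Chillag \cite{Chi} related the zeros to elements with small centraliser, Qian \cite{Qian} bounded the Fitting height of a soluble group, and Moret\'o and Sangroniz \cite{MS1} improved Qian's bound and bounded the order of a nonabelian nilpotent group. Later Moret\'o bounded $|G:F_8(G)|$ for arbitrary $G$, where $F_i(G)$ is the $i$th term of the upper Fitting series; see \cite[Section 10]{Survey}. Conjecture F of \cite{MS1} and Conjecture 10.1 of \cite{Survey} ask for bounds on the derived length and on $|G:F(G)|$ under the row hypothesis. They are special cases of Corollary~\ref{c:main}.

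For the average itself, the results we know of concern small values: $\anz(G)<1$, and $\anz(G)<16/11$ for groups of odd order \cite{Mad,Mor}. Our Lemma~\ref{l:gallagher} goes back to Burnside, Gallagher \cite{Gal} and Thompson, and Lemma~\ref{l:coset} adapts Landau's argument with unit fractions. The use of the orbit theorem of Moret\'o and Wolf to produce zeros follows \cite{MS1}.

\begin{remark}
Both alternatives in Theorem~\ref{t:main} are needed. The groups $\mathrm{AGL}(1,q)$ and the dihedral groups of twice odd order all have $\anz(G)<1$. For large order the former satisfy only (a), and the latter only (b).

Also, $N$ cannot be taken to be abelian. Let $E$ be a central product of $n$ copies of $Q_8$, and let $G=E\rtimes C_3$, with $C_3$ acting nontrivially on each copy. Then $G$ has three linear characters, three of degree $2^n$, and $(4^n-1)/3$ of degree $3$. Those of degree $3$ vanish only on the four classes outside $E$, so $\anz(G)\le 7$.
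\end{remark}

\begin{remark}
Two more questions appear in \cite{Mor}. Question 5.2 asks whether $\anz(G)$ bounds the order of a nonabelian $p$-group. As stated this fails for extraspecial $2$-groups, and Corollary~\ref{c:main}(2) gives the correct form. Its converse is clear, since $\anz(G)$ is at most the number of nonlinear irreducible characters.

Question 5.3 asks whether the proportion of zeros tends to $1$ with the Fitting height. It does not. Fix a soluble group $H$, and let $G=V\rtimes H$ with $V$ the regular $\F_pH$-module. As $p\to\infty$, almost all classes lie in $V$ and almost all irreducible characters are induced from $V$. The corresponding entries are sums of $|H|$ roots of unity of order dividing $p$, so they are nonzero when $p\nmid|H|$.
\end{remark}

\section{Preparatory lemmas}\label{s:prep}

All groups are finite. For $X\subseteq G$ put $\mu(X)=|X|/|G|$, and let $\cZ(\chi)$ be the set of elements at which $\chi\in\Irr(G)$ vanishes. Put
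\[
c(G)=\min_{x\in G}|C_G(x)|.
\]
Centraliser orders do not increase on passing to a quotient, so $c(G/N)\le c(G)$ and $|G:G'|\le c(G)$. A quantity is \emph{bounded} if it is bounded above in terms of the parameters named in the statement being proved. We call $G$ \emph{$b$-almost abelian} if it has a normal subgroup $N$ with $|G:N|\le b$ and $|N'|\le b$. In this case $k(G)\ge|G|/b^3$, and $C_N(N')$ is a normal subgroup of index at most $b\cdot b!$ and nilpotency class at most $2$.

Two standard facts are used throughout. If $\chi$ lies over an irreducible character of a normal subgroup with inertia group $I$, then $\chi$ vanishes outside the conjugates of $I$. For a $p'$-automorphism of a $p$-group, the number of fixed points is the product of the numbers of fixed points on the factors of any invariant normal series.

\begin{thm}\label{t:quoted} The following results are known.
\begin{enumerate}[(i)]
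\item \textup{\cite[Theorem 1.1]{GMP}} The order of a nonabelian simple group $T$ is bounded in terms of the maximum, over primes $p$, of the number of $\Aut(T)$-classes of $p$-elements of $T$.
\item \textup{\cite{Har}} The index $|G:\Sol(G)|$ is bounded in terms of $c(G)$.
\item \textup{\cite{FKS}} A transitive group of degree greater than $1$ contains a fixed-point-free element of prime power order.
\item \textup{\cite{Neu}} If $k(G)\ge\delta|G|$, then $G$ is $b$-almost abelian for some $b$ depending only on $\delta>0$.
\item \textup{\cite[Theorem E]{MW}} If a soluble group $H$ acts faithfully and completely reducibly on a finite module $V$, possibly of mixed characteristic, then $C_H(v)\le F_9(H)$ for some $v\in V$.
\item \textup{\cite{Sha}} If a $p$-group has an automorphism of order $p^i$ with $p^j$ fixed points, then its derived length is bounded in terms of $p$, $i$ and $j$.
\item \textup{\cite{Hig}} A nilpotent group with a fixed-point-free automorphism of prime order $r$ has class bounded in terms of $r$.
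\item \textup{\cite{Kre}} A Lie ring with a fixed-point-free automorphism of order $n$ is soluble of derived length at most $2^n$.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:gallagher}
Let $x\in G$ and $\chi\in\Irr(G)$.
\begin{enumerate}[(i)]
\item At most $|C_G(x)|$ irreducible characters of $G$ are nonzero at $x$.
\item If $N\trianglelefteq G$ and $N\le\ker\chi$, then $\mu(\cZ(\chi))\ge(\chi(1)^2-1)/|G:N|$.
\item If $\chi(x)$ is neither zero nor a root of unity, and $X$ is the set of conjugates of generators of $\langle x\rangle$, then $\mu(\cZ(\chi))\ge\mu(X)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
A Galois-stable family of totally positive algebraic integers has product at least $1$, and hence mean at least $1$. Applied to the nonzero numbers $|\psi(x)|^2$ with $\psi\in\Irr(G)$, whose sum is $|C_G(x)|$, this gives (i).

Let $X$ be a set of elements on which $\chi$ has no zero, closed under taking powers with exponent prime to $|G|$. The mean of $|\chi|^2$ on the remaining nonzeros of $\chi$ is at least $1$, and its mean on $G$ is $1$. Hence
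\[
\mu(\cZ(\chi))\ge\frac1{|G|}\sum_{y\in X}\bigl(|\chi(y)|^2-1\bigr).
\]
Taking $X=N$ gives (ii). In (iii) we have $|\chi(x)|^2\ne1$ by Kronecker's theorem. By Siegel's theorem \cite{Sie}, the conjugates of a totally positive algebraic integer other than $1$ have mean at least $3/2$, and (iii) follows.
\end{proof}

The next lemma turns the count of classes of generators in \cite[Section 2]{GMP} into a count of zeros. Here $\phi$ is Euler's function.

\begin{lem}\label{l:generators}
Let $x\in G$ have order $n$ and be conjugate to exactly $\rho$ of its powers, one of which is $x^t$. Put $d=\phi(n)/\rho$ and $w=\gcd(t-1,n)$. Then at least $d-w$ characters $\chi\in\Irr(G)$ satisfy
\[
\mu(\cZ(\chi))\ge\frac{d}{2|C_G(x)|}.
\]
\end{lem}

\begin{proof}
The generators of $\langle x\rangle$ lie in $d$ classes, each of measure $1/|C_G(x)|$. Hence the functions $j\mapsto\chi(x^j)$ on $(\mathbb Z/n)^\times$, for $\chi\in\Irr(G)$, span a space of dimension $d$.

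Suppose that $\chi(x)$ is zero or a root of unity. It lies in $\mathbb Q(\zeta_n)$ and is fixed by $\zeta_n\mapsto\zeta_n^t$, so it is $0$ or of the form $\pm\zeta_w^i$. Then $\chi(x^j)$ depends only on $j$ modulo $w$. Such characters span a space of dimension at most $w$. So there are at least $d-w$ others, and Lemma~\ref{l:gallagher}(iii) applies to them.
\end{proof}

\begin{defn}\label{d:sparse}
Let $m$ be a positive integer. We call $G$ \emph{$m$-sparse} if there is a union $S$ of at most $m$ conjugacy classes such that
\[
\sum_{\chi\in\Irr(G)}\mu(\cZ(\chi)\setminus S)\le m.
\]
For an $m$-sparse group, $S$ always denotes such a set.
\end{defn}

\begin{lem}\label{l:sparse}
If $\anz(G)\le a$, then $G$ is $2a$-sparse. If $G$ is $m$-sparse, then the following hold.
\begin{enumerate}[(i)]
\item Every quotient of $G$ is $m$-sparse.
\item At most $2m$ classes have centraliser order at most $k(G)/2$.
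\item Let $Y\subseteq G$ and $\delta>0$, and suppose that $|C_G(y)|\ge2m/\delta$ for all $y\in Y$. Then at most $2m/\delta$ characters $\chi\in\Irr(G)$ satisfy $\mu(\cZ(\chi)\cap Y)\ge\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=k(G)$, and let $z(x)$ be the number of zeros in the column of $x$. The sum in Definition~\ref{d:sparse} equals $\sum z(x)/|C_G(x)|$, taken over the classes outside $S$. By Lemma~\ref{l:gallagher}(i), $z(x)\ge k/2$ whenever $|C_G(x)|\le k/2$.

Suppose that $\anz(G)\le a$, and let $S$ consist of the classes with $|C_G(x)|\le k/2$. There are at most $2a$ of them, and the sum is at most $(2/k)\cdot ak=2a$.

For (i), use the image of $S$. For (ii), each such class outside $S$ contributes at least $1$ to the sum. In (iii) we have $\mu(S\cap Y)\le\delta/2$, so each such character contributes at least $\delta/2$.
\end{proof}

\begin{lem}\label{l:coset}
There is an integer $K=K(m,b)$ with the following property. Let $G$ be $m$-sparse, and let $N\trianglelefteq G$ have index at most $b$. If more than $K$ irreducible characters vanish identically on a coset $gN$, then $|C_G(y)|\le K$ for all $y\in gN$.
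\end{lem}

\begin{proof}
Put $B_0=b$, $B_{j+1}=2mB_j^2$ and $K=2mB_m$. Let $X$ be the union of the conjugates of $gN$. Then $\mu(X)=1/c_0$ for an integer $c_0\le b$, and $\mu(X\setminus S)\le m/K$. Let $c_1\le\dots\le c_s$ be the centraliser orders of the classes in $X\cap S$, so that $s\le m$. Put $d_j=1/c_0-\sum_{i=1}^j1/c_i$.

Suppose that $c_0c_1\cdots c_j\le B_j$ and $d_j>0$, as is the case for $j=0$. Then $d_j\ge1/B_j\ge2m/K$, so the remaining classes of $X\cap S$ have total measure at least $d_j/2$. Thus $j<s$ and $c_{j+1}\le2mB_j$, whence $c_0c_1\cdots c_{j+1}\le B_{j+1}$. We must therefore reach some $j\le s$ with $d_j=0$. Then $X$ is the union of the first $j$ classes, and their centraliser orders are at most $B_m$.
\end{proof}

\section{Nonabelian chief factors}\label{s:simple}

\begin{lem}\label{l:almostsimple}
An $m$-sparse almost simple group has order bounded in terms of $m$.
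\end{lem}

\begin{proof}
Let $G$ be such a group, with socle $T$. We may ignore finitely many $T$.

\medskip\noindent\emph{Case: $T=\Alt(n)$.}\quad
For $1<i<(n-1)/2$, take an element of cycle type $(i,n-i)$ if $n$ is even, and of type $(1,i,n-1-i)$ if $n$ is odd. These elements lie in $T$, are pairwise nonconjugate, and have centralisers of order at most $n^2$. Since $k(G)\ge k(\Sym(n))/2\ge2n^2$ for large $n$, Lemma~\ref{l:sparse}(ii) bounds $n$.

\medskip\noindent\emph{Case: $T$ of Lie type.}\quad
Let $r$ be the rank of the ambient algebraic group and $q$ the usual field parameter. For the Suzuki and Ree groups we use the convention that $q^2$ is an odd power of $2$ or $3$. Put $Q=q^r$. We derive a contradiction as $Q\to\infty$, and all $o(1)$ terms refer to this limit. Both $r$ and $|\Out(T)|$ are $O(\log Q)$.

Put $G_0=G\cap\Inndiag(T)$. By \cite[Theorem 6.15]{FG}, every centraliser in $\Inndiag(T)$ has order at least $q^r/(Ar^2)$, for an absolute constant $A$. Hence
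\begin{equation}\label{e:FG}
|C_G(y)|\ge Q^{1-o(1)}\qquad\text{for all }y\in G_0.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{l|l||l|l}
\hline
$T$ & $n_0$ & $T$ & $n_0$\\ \hline
$A_r$ & $(q^{r+1}-1)/(q-1)$ & $E_6$ & $q^6+q^3+1$\\
${}^2A_r$, $r$ even & $(q^{r+1}+1)/(q+1)$ & ${}^2E_6$ & $q^6-q^3+1$\\
${}^2A_r$, $r\ge3$ odd & $q^r+1$ & $E_7$ & $(q+1)(q^6-q^3+1)$\\
$B_r$, $C_r$, ${}^2D_r$ & $q^r+1$ & $E_8$ & $q^8+q^7-q^5-q^4-q^3+q+1$\\
$D_r$, $r\ge4$ & $q^{r-1}+1$ & ${}^2B_2$ & $q^2+\sqrt2q+1$\\
$G_2$ & $q^2-q+1$ & ${}^2G_2$ & $q^2+\sqrt3q+1$\\
${}^3D_4$, $F_4$ & $q^4-q^2+1$ & ${}^2F_4$ & $q^4+\sqrt2q^3+q^2+\sqrt2q+1$\\ \hline
\end{tabular}
\caption{Tori used in Lemma~\ref{l:almostsimple}}\label{tab:tori}
\end{table}

\noindent\emph{Choice of cyclic subgroup.}\quad
The standard torus of order $n_0$ in Table~\ref{tab:tori} provides an element $x\in T$ whose order $n$ divides $n_0$ and satisfies $n\ge n_0/(6r)$. For the exceptional types, see the lists of tori in \cite{KS}. We claim that
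\begin{equation}\label{e:torus}
n\ge Q^{3/4-o(1)},\qquad |C_{G_0}(x)|\le Q^{1+o(1)},\qquad \rho\le Q^{o(1)},
\end{equation}
where $\rho$ is the number of powers of $x$ which are $G_0$-conjugate to $x$. The first inequality is clear from the table. For the other two, the index $|G_0:T|$ and the centres of the usual covering groups have size $O(r)$. So it suffices to consider a preimage $\hat x$ in such a covering group.

For classical $T$, the element $\hat x$ acts as a generator of a Singer subgroup of the relevant quasisimple isometry group, or of a Singer cycle, on a subspace of codimension at most $2$ in the natural module. Its eigenvalues are distinct, except that $1$ occurs twice in type $D_r$. Its centraliser therefore has order $O(Q)$. One eigenvalue has the same order as $\hat x$, so $\hat x$ is conjugate to at most $2r+1$ of its powers.

For exceptional $T$, the kernel of a root meets the torus in a subgroup of order $O(q^{r-1})$. So $\hat x$ is regular for large $q$. Its centraliser is then the torus, and the number of its conjugates in the torus is at most the order of the Weyl group. This proves \eqref{e:torus}.

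Let $F$ be the Steinberg endomorphism of the simply connected algebraic group which defines $T$. Let $\epsilon\in\{1,2,3\}$ be the order of the twisting, and put $t=q^\epsilon$. Then $F^\epsilon$ acts as the $t$th power map on a suitable maximal torus. Hence every $F$-fixed semisimple element is conjugate in the algebraic group to its $t$th power. Centralisers of semisimple elements are connected, so by the Lang--Steinberg theorem $x$ is conjugate to $x^t$ in $T$. From Table~\ref{tab:tori}, $\gcd(t-1,n_0)=O(r)$, except in types ${}^2A_r$ and ${}^2D_r$ with $r$ odd, where it equals $q+1$. So $\gcd(t-1,n)\le Q^{1/3+o(1)}$.

\medskip\noindent\emph{Counting zeros.}\quad
Since $\phi(n)\ge n^{1-o(1)}$, Lemma~\ref{l:generators} gives at least $Q^{3/4-o(1)}$ characters $\theta\in\Irr(G_0)$, each vanishing on a proportion at least $Q^{-1/4-o(1)}$ of $G_0$.

If such a $\theta$ is $G$-invariant, then a character of $G$ over $\theta$ vanishes wherever $\theta$ does. By \eqref{e:FG} and Lemma~\ref{l:sparse}(iii) with $Y=G_0$, at most $Q^{1/4+o(1)}$ of the $\theta$ are $G$-invariant.

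The group $G/G_0$ is abelian or embeds in the direct product of a cyclic group and $\Sym(3)$. So each of its maximal subgroups is normal or has index $3$. Hence a character of $G$ over a non-invariant $\theta$ vanishes on at least a third of $G$. By Theorem~\ref{t:quoted}(ii) we have $c(G)\ge6m$ for large $Q$, so there are at most $6m$ such characters of $G$. They lie over at most $6m|G:G_0|=Q^{o(1)}$ characters $\theta$. The two counts together fall short of $Q^{3/4-o(1)}$, a contradiction.
\end{proof}

\begin{prop}\label{p:chief}
If an $m$-sparse group $G$ has a chief factor $V\cong T^s$, with $T$ nonabelian simple, then $|T|$ is bounded in terms of $m$ and $s$.
\end{prop}

\begin{proof}
Replace $G$ by $G/C_G(V)$, so that $V$ is the socle. By Lemma~\ref{l:almostsimple} we may assume that $s>1$. By Theorem~\ref{t:quoted}(ii) we may assume that $c(G)\ge2m\cdot s!$.

Let $1\ne\theta\in\Irr(T)$. A character of $G$ over $\theta\times1\times\dots\times1$ vanishes on every element which normalises none of the $s$ factors. Such elements exist, and they form a set of measure at least $1/s!$. By Lemma~\ref{l:sparse}(iii), $\Aut(T)$ has at most $2m\cdot s!+1$ orbits on $\Irr(T)$. By Brauer's permutation lemma it has the same number of orbits on the classes of $T$. Now Theorem~\ref{t:quoted}(i) bounds $|T|$.
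\end{proof}

\section{The derived quotient}\label{s:large}

Call a nonlinear $\chi\in\Irr(G)$ \emph{stable} if $\chi\lambda=\chi$ for some nontrivial linear character $\lambda$, and \emph{free} otherwise. The number of linear $\lambda$ with $\chi\lambda=\chi$ is $[\chi_{G'},\chi_{G'}]$. Thus a nonlinear $\chi$ is free exactly when $\chi_{G'}$ is irreducible. Also, $\chi$ is stable exactly when it vanishes outside a proper subgroup containing $G'$.

\begin{prop}\label{p:large}
There is an integer $\ell_0=\ell_0(m)\ge4m$ such that the following holds. If $G$ is $m$-sparse and $|G:G'|\ge\ell_0$, then $G'$ is nilpotent, every nonlinear irreducible character of $G$ is stable, and there are at most $4m$ such characters.
\end{prop}

\begin{proof}
Put $\ell=|G:G'|$. Throughout, $\ell$ is assumed large in terms of $m$. All centralisers have order at least $\ell$, and a stable character vanishes on at least half of $G$. By Lemma~\ref{l:sparse}(iii), there are at most $4m$ stable characters. The multiples of a stable $\chi$ by linear characters are stable, so at least $\ell/4m$ linear characters fix $\chi$. Thus
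\begin{equation}\label{e:stable}
\chi(1)\ge D:=(\ell/4m)^{1/2}\qquad\text{for stable }\chi.
\end{equation}
A free character has $\ell$ distinct multiples, all with the same zeros. By Lemma~\ref{l:sparse}(iii),
\begin{equation}\label{e:free}
\mu(\cZ(\chi))\le2m/\ell\qquad\text{for free }\chi.
\end{equation}

It remains to show that $G'$ is nilpotent and that no character is free. Let $G$ be a counterexample of least order for the given $\ell$. Let $V$ be any minimal normal subgroup of $G$ contained in $G'$, and put $H=G/V$. Then $H'$ is nilpotent, and $H$ has at most $4m$ nonlinear irreducible characters, all of degree at least $D$.

It follows that $H$ has at most $4m+1$ orbits on $\Irr(H')$. So $H'$ is a union of $h\le4m+1$ classes of $H$. Their centraliser orders $c_1\le\dots\le c_h=|H|$ satisfy $\sum1/c_i=1/\ell$. Therefore $c_{j+1}\le h\ell c_1\cdots c_j$ for $0\le j<h$, and so
\begin{equation}\label{e:orderH}
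L:=\log_2|H|=O_m(\log\ell).
\end{equation}

If $V$ is abelian, put $\Omega=\Irr(V)$ and let $n$ be the rank of $V$. Otherwise let $n$ be the number of simple factors of $V$, and let $\Omega$ be the set of all subsets of these factors. In the second case, attach to each subset a character of $V$ which is nontrivial on exactly those factors. In both cases $H$ acts on $\Omega$, and $|\Omega|\ge2^n$.

\medskip\noindent\emph{Step 1: $H'$ acts trivially on $\Omega$.}\quad
Suppose not. If $V$ is abelian, then over an algebraically closed field it has an irreducible constituent of dimension greater than $1$. As $H$ is soluble, the Fong--Swan theorem lifts this constituent to an ordinary irreducible character. If $V$ is nonabelian, the permutation character on the factors has a nonlinear constituent. In both cases $n\ge D$.

Let $\overline H=G/C$ be the group induced on $\Omega$, and let $1\ne y\in\overline H$. The normal closure of $y$ is generated by at most $L$ conjugates of $y$. It fixes no nontrivial element of $\Irr(V)$ in the first case, and no factor in the second. So the fixed space of $y$ has codimension at least $n/L$, or $y$ moves at least $n/L$ factors, respectively. Either way, $y$ fixes at most $2^{-n/(2L)}|\Omega|$ points.

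By \eqref{e:orderH} and $n\ge D$, at least half of $\Omega$ lies in regular orbits, and there are more than $4m$ such orbits. A character of $G$ lying over a point of a regular orbit vanishes outside $C$. Since $\overline H$ is soluble and nontrivial, $CG'\ne G$, so this character is stable. We have found more than $4m$ stable characters, a contradiction.

\medskip\noindent\emph{Step 2: $G'$ is nilpotent.}\quad
Suppose that $V$ is nonabelian. By Step 1, the stabiliser of a nonempty proper subset of the factors is a proper subgroup containing $G'$. So each subset size from $1$ to $n-1$ yields a different stable character, and $n\le4m+1$. By Proposition~\ref{p:chief}, the nonabelian group $G/C_G(V)$ has order bounded in terms of $m$. A nonlinear irreducible character of this quotient has bounded degree, and it vanishes on a coset of $C_G(V)$. This contradicts \eqref{e:stable} or \eqref{e:free}.

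Hence $V$ is abelian, and it is central in $G'$ by Step 1. As $G'/V$ is nilpotent, so is $G'$.

\medskip\noindent\emph{Step 3: a large chief factor.}\quad
Since $G$ is a counterexample, it has a free character $\chi$. By minimality $\ker\chi\cap G'=1$, so $\chi_{G'}$ is faithful, irreducible and nonlinear. Therefore $Z=Z(G')$ is cyclic and is represented by scalars. It follows that $[Z,G]\le\ker\chi\cap G'=1$, and that $Z<G'$.

Let $U=W/Z$ be a chief factor of $G$ with $W\le Z_2(G')$. Write $|U|=q=p^e$, and now put $C=C_G(U)$ and $t=|G:C|$. Since $G'\le C$, we may identify the dual module $U^*$ with $\F_q$ so that $G$ acts as a group $\langle\alpha\rangle$ of scalars of order $t$.

Taking commutators with $W$ defines a $G$-equivariant homomorphism $C\to\Hom(U,Z)\cong U^*$. It is nontrivial on $G'$, so it maps $G'$ onto $U^*$. If $y\in C$ has nontrivial image, then $y$ is conjugate to $yz$ for some $1\ne z\in Z$, and so $\chi(y)=0$. Hence $\mu(\cZ(\chi))\ge1/(2t)$, and \eqref{e:free} gives
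\begin{equation}\label{e:t}
q>t\ge\ell/4m.
\end{equation}

The Sylow $p$-subgroup $P$ of $G'$ is nonabelian and has $U^*$ as a quotient. Choose $V\le P'$. Then $P/V$ is a union of at most $4m+1$ classes of $H$. Consequently
\begin{equation}\label{e:P}
(q-1)/t\le4m,\qquad|P:\Phi(P)|\le(4m+1)\ell,\qquad P\text{ has class }j\le4m+1.
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}\quad
We first show that $P/\Phi(P)\cong U^*$. If not, then by \eqref{e:t} and \eqref{e:P} the module $P/\Phi(P)$ has a composition factor $Y$ of order at most $4m(4m+1)$. This is a module for the abelian group $G/G'$, so each of its composition factors is isomorphic to a quotient. Hence $H$ has a quotient whose derived subgroup is $Y$. By \eqref{e:t}, $G/G'$ has a cyclic subgroup of index at most $4m$, so that quotient of $H$ has a cyclic subgroup of index at most $4m|Y|$. Its nonlinear irreducible characters then have degree less than $D$, which is impossible.

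Let $y\in G$ act on $U^*$ as $\alpha$. Its eigenvalues on $P/\Phi(P)$ are the $\alpha^{p^i}$. The group $\gamma_j(P)/\gamma_j(P)^p$ is a nonzero quotient of the $j$th tensor power of $P/\Phi(P)$, and $y$ centralises it because $\gamma_j(P)\le Z$. So $t$ divides a sum of $j$ powers of $p$. By \eqref{e:P}, $p^e-1$ divides a nonempty sum of at most $4m(4m+1)$ powers of $p$.

Any such sum has at least $e(p-1)$ terms. Indeed, reducing exponents modulo $e$ and carrying never increases the number of terms, and it ends at the base $p$ expansion of $p^e-1$. Thus $e(p-1)\le4m(4m+1)$, and $q$ is bounded in terms of $m$. This contradicts \eqref{e:t}.
\end{proof}

\begin{prop}\label{p:centraliser}
If $G$ is $m$-sparse and $|G:G'|\le\ell$, then $c(G)$ is bounded in terms of $m$ and $\ell$.
\end{prop}

\begin{proof}
Let $G'=N_0>N_1>\cdots$ be part of a chief series of $G$. Suppose that $|G:N_j|\le B$ and $c(G)\ge2mB$. We claim that the order of $V=N_j/N_{j+1}$ is bounded in terms of $m$ and $B$.

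If $V$ is nonabelian, it has at most $B$ simple factors and Proposition~\ref{p:chief} applies. Suppose that $V$ is abelian. There are at least $(|V|-1)/B$ characters $\chi\in\Irr(G/N_{j+1})$ lying over nontrivial characters $\lambda$ of $V$, and they are nonlinear. Each vanishes on a whole coset of $N_j$. If $\lambda$ is not invariant, this holds because the conjugates of its inertia group do not cover $G$. If $\lambda$ is invariant, it follows from Burnside's theorem, since $V$ is represented by scalars. By Lemma~\ref{l:sparse}(iii) we get $(|V|-1)/B\le2mB$, proving the claim.

Put $J=3m+3$. By the claim there is a bounded number $B$ such that, if $c(G)>2mB$, then $|G:N_j|\le B$ for all $j\le J$ for which $N_j$ is defined. Assume that $c(G)>2mB$. Then $|G|>B$, so $N_J$ is defined.

For $j<J$, the irreducible characters of $G/N_{j+1}$ which are nontrivial on $N_j$ are nonlinear, and the squares of their degrees sum to at least $|G:N_{j+1}|/2$. By Lemma~\ref{l:gallagher}(ii), their values of $\mu(\cZ(\chi))$ sum to at least $3/8$. Therefore
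\[
m+1<\frac{3J}8\le\sum_{\chi\in\Irr(G/N_J)}\mu(\cZ(\chi))\le m+B\mu(S)\le m+\frac{Bm}{c(G)}<m+1,
\]
a contradiction.
\end{proof}

\section{Groups with a small centraliser}\label{s:small}

We now show that an $m$-sparse group with $c(G)\le c$ is almost abelian. Both hypotheses pass to quotients. We treat abelian, and then nilpotent, normal subgroups with almost abelian quotient.

\begin{lem}\label{l:degrees}
Let $G$ be $m$-sparse, and let $A$ be an abelian normal subgroup such that $G/A$ is $b$-almost abelian. There is an integer $M$, bounded in terms of $m$ and $b$, such that at most $M$ irreducible characters of $G$ have degree greater than $M$.
\end{lem}

\begin{proof}
Choose $N\trianglelefteq G$ containing $A$, with $|G:N|\le b$ and $|N'A:A|\le b$. If $|N:N'|<4bm$, then $|G:A|$ is bounded and so are all the degrees. So assume that $|N:N'|\ge4bm$. Then $|C_G(y)|\ge4bm$ for all $y\in N$.

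Let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(N)$, and put $s=[\theta_{N'},\theta_{N'}]$. Exactly $s$ linear characters of $N$ fix $\theta$, so $\theta$ vanishes outside a subgroup of index $s$ in $N$. The same holds for each of its at most $b$ conjugates. If $s\ge2b$, then $\chi$ vanishes on at least half of $N$. By Lemma~\ref{l:sparse}(iii), this happens for at most $4bm$ characters $\chi$.

Suppose that $s<2b$. The irreducible characters of $N'$ have degree at most $|N':N'\cap A|\le b$. So $\theta(1)\le sb$ and $\chi(1)\le2b^3$.
\end{proof}

\begin{lem}\label{l:abelian}
In the situation of Lemma~\ref{l:degrees}, suppose also that $c(G)\le c$. Then $G$ is $b'$-almost abelian, with $b'$ bounded in terms of $m$, $b$ and $c$.
\end{lem}

\begin{proof}
Let $M$ be as in Lemma~\ref{l:degrees}, and let $1=A_0<\dots<A_s=A$ be part of a chief series of $G$. Call a nontrivial character of $A_{j+1}/A_j$ \emph{heavy} if it lies under a character in $\Irr(G/A_j)$ of degree greater than $M$. Let $i$ be least such that at most half of the nontrivial characters of $A_{i+1}/A_i$ are heavy, and put $i=s$ if there is no such index. Then $i\le M$.

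The squares of the degrees of the characters lying over a $G$-orbit $\mathcal O\subseteq\Irr(A_{i+1}/A_i)$ sum to $|\mathcal O|\,|G:A_{i+1}|$. So $k(G)\ge|G:A_i|/(4M^2)$ if $i<s$, while $k(G)\ge|G:A_i|/b^3$ if $i=s$. By Theorem~\ref{t:quoted}(iv), it suffices to bound the order of $V=A_{j+1}/A_j$ for each $j<i$.

Put $H=G/C_G(V)$, a quotient of $G/A$. The heavy characters of $V$ form at most $M$ orbits, so $|V|\le2M|H|$. The group $H$ has a normal subgroup $B$ of bounded index and class at most $2$. Hence $|V|\le M_1|B|$, with $M_1$ bounded.

By Clifford's theorem, $V$ is a direct sum of $t\le|H:B|$ conjugate irreducible $B$-modules. Each has dimension $e$, say, over its endomorphism field $\F_q$. On each of them $B$ induces an absolutely irreducible group of class at most $2$ and of order prime to $q$. The centre of this group consists of scalars and has index $e^2$. Therefore
\[
q^{et}=|V|\le M_1|B|\le M_1(e^2q)^t.
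\]
If $e>1$, this bounds $q$ and $e$, and hence $|V|$.

Suppose that $e=1$. Then $B$ is abelian, and it generates a subring $R$ of $\End(V)$ which is a product of at most $t$ copies of $\F_q$. We have $|R^\times:B|\le|V|/|B|\le M_1$. Choose $x\in H$ with $|C_H(x)|\le c$. It induces an automorphism of $R$ of order at most $c$. The fixed ring is a product of fields, each of order at least $q^{1/c}$. Hence $c\ge|C_B(x)|\ge(q^{1/c}-1)/M_1$. So $q$, and with it $|V|=q^t$, is bounded.
\end{proof}

\begin{lem}\label{l:pgroup}
Let $G$ be $m$-sparse with $c(G)\le c$, and let $P$ be a normal $p$-subgroup of index at most $b$. Then the derived length of $P$ is bounded in terms of $m$, $b$ and $c$.
\end{lem}

\begin{proof}
Let $K=K(m,b)$ be as in Lemma~\ref{l:coset}. We may assume that $|G|>K$ and that $P$ is nonabelian.

\medskip\noindent\emph{Step 1: $p$ is bounded.}\quad
The group $P$ has at least $p-1$ nonlinear irreducible characters, and each vanishes outside a subgroup of index $p$. Suppose that $p\ge4bm$. Then at least $(p-1)/b$ irreducible characters of $G$ vanish on at least half of $P$. Elements of $P$ have centralisers of order at least $p$, so Lemma~\ref{l:sparse}(iii) gives $(p-1)/b\le4bm$. Thus $p$ is bounded.

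A chief factor of $G$ inside $P$ is an irreducible $\F_p[G/P]$-module, so its order is at most $p^b$.

\medskip\noindent\emph{Step 2: an element of prime power order with small centraliser.}\quad
Fix a chief series of $G$ through $P$. Suppose first that at most $bK$ of its factors inside $P$ are noncentral. Choose $x$ with $|C_G(x)|\le c$, and write $x=x_px_{p'}$ for its decomposition into $p$-part and $p'$-part. Then $C_P(x_{p'})$ has index at most $p^{b^2K}$ in $P$. The element $x_p$ has order at most $c$ and acts on this subgroup with at most $c$ fixed points. The result follows from Theorem~\ref{t:quoted}(vi).

So assume that more than $bK$ factors are noncentral. Each has a nontrivial character whose inertia group is a proper subgroup of $G$ containing $P$. By Theorem~\ref{t:quoted}(iii), a character of $G$ over it vanishes on a coset of $P$ which has prime power order in $G/P$. Different factors give different characters, so more than $K$ characters vanish on one such coset. That coset contains an element of prime power order. By Lemma~\ref{l:coset}, there is therefore an element $y\ne1$ of prime power order with $|C_G(y)|\le K$.

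Choose such a $y$ of least order, a power of the prime $r$ say. Its order is at most $K$. If $r=p$, then Theorem~\ref{t:quoted}(vi) finishes the proof. So let $r\ne p$, and put
\[
u=y^r,\qquad Q=P\cap\langle u^G\rangle.
\]
By the choice of $y$ we have $|C_G(u)|>K$. So by Lemma~\ref{l:coset},
\begin{equation}\label{e:u}
\text{at most $K$ irreducible characters of $G$ vanish identically on $uP$.}
\end{equation}

The element $u$ centralises $P/Q$, so $y$ acts on $P/Q$ with order dividing $r$. It has nontrivial fixed points on at most $\log_2K$ factors of the derived series of $P/Q$. By Theorem~\ref{t:quoted}(vii), every run of consecutive factors without such fixed points has bounded length. So $P/Q$ has bounded derived length. It remains to bound the class of $Q$.

\medskip\noindent\emph{Step 3: a doubling inequality.}\quad
For $A\trianglelefteq G$ with $A\le P$, put $e(A)=|P:C_P(u)A|$. Put $\kappa=2bp^{bK}$. We claim that
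\begin{equation}\label{e:double}
e(A')\le\kappa\,e(A)^2.
\end{equation}
Let $\Omega=\Irr(A/A')$, an abelian group on which $G/A$ acts. By coprime action, $e(A')=e(A)\,|\Omega:C_\Omega(u)|$.

Call $\lambda\in\Omega$ \emph{bad} if no conjugate of $u$ fixes it. The $r$-part of any element of $uP$ is conjugate to $u$. Hence no element of $uP$ fixes a conjugate of a bad $\lambda$, and every character of $G$ over $\lambda$ vanishes on $uP$. By \eqref{e:u}, there are at most $K$ orbits of bad characters.

Let $1=\Omega_0<\dots<\Omega_s=\Omega$ be a composition series of the $G$-module $\Omega$. Its factors have order at most $p^b$. The image of $u$ in $G/A$ has at most $b\,e(A)$ conjugates. So if
\[
|\Omega_i:C_{\Omega_i}(u)|>2b\,e(A),
\]
then more than half of $\Omega_i$ is bad, and $\Omega_i\setminus\Omega_{i-1}$ contains a bad orbit. This can happen for at most $K$ indices $i$. Hence $|\Omega:C_\Omega(u)|\le2b\,e(A)\,p^{bK}$, which proves \eqref{e:double}.

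Put $\psi(A)=\log_2(\kappa\,e(A))$. Then $\psi(A')\le2\psi(A)$, and $\psi$ does not decrease when $A$ is made smaller. Also $\psi(Q)=\log_2\kappa$.

\medskip\noindent\emph{Step 4: the class of $Q$.}\quad
Write $Q_w=\gamma_w(Q)$. Put $d=2^K$ and $D=2^d$. Since $Q_w^{(i)}\le Q_{2^iw}$, Step 3 gives
\begin{equation}\label{e:weak}
\psi(Q_{(D+1)w})\le\psi(Q_{2Dw})\le2D\,\psi(Q_w).
\end{equation}

Suppose that $y$ acts without nontrivial fixed points on $X=Q_w/Q_{(D+1)w}$. By coprime action the same holds on the Lie ring associated with the lower central series of $X$. By Theorem~\ref{t:quoted}(viii), this Lie ring has derived length at most $d$. Its $d$th derived subring contains the image of $X^{(d)}$ in $\gamma_D(X)/\gamma_{D+1}(X)$. So $X^{(d)}\le\gamma_{D+1}(X)=1$, and Step 3 now gives the better estimate
\begin{equation}\label{e:strong}
\psi(Q_{(D+1)w})\le\psi(Q_w^{(d)})\le D\,\psi(Q_w).
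\end{equation}
Put $w_i=(D+1)^i$. The element $y$ has nontrivial fixed points on at most $\log_2K$ of the sections $Q_{w_i}/Q_{w_{i+1}}$. Using \eqref{e:weak} for those and \eqref{e:strong} for the rest, we obtain
\[
\psi(Q_{w_i})\le KD^i\log_2\kappa\qquad\text{for all }i.
\]

On the other hand, suppose that $u$ centralises $Q_w/Q_{w+2}$. Then so does $Q\le\langle u^G\rangle$, whence $Q_{w+1}=Q_{w+2}$ and $Q_{w+1}=1$. So if $Q_{2j+1}\ne1$, then $u$ acts nontrivially on each of $Q_1/Q_3,\dots,Q_{2j-1}/Q_{2j+1}$, and $\psi(Q_{2j+1})\ge j$. As $w_i$ is odd, $Q_{w_i}\ne1$ implies that
\[
(D+1)^i-1\le2KD^i\log_2\kappa.
\]
This bounds $i$, and hence the class of $Q$.
\end{proof}

\begin{lem}\label{l:nilpotent}
Let $G$ be $m$-sparse with $c(G)\le c$, and let $M$ be a nilpotent normal subgroup such that $G/M$ is $b$-almost abelian. Then $G$ is $b'$-almost abelian, with $b'$ bounded in terms of $m$, $b$ and $c$.
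\end{lem}

\begin{proof}
By Lemma~\ref{l:abelian} applied to $G/M'$, the Fitting subgroup of $G/M'$ has bounded index. Since $M'\le\Phi(G)$, this subgroup is $F/M'$, where $F=F(G)$. Applying Lemma~\ref{l:pgroup} to $G/O_{p'}(F)$ for each prime $p$ bounds the derived length of $F$. Now start from $G/F$, which has bounded order, and apply Lemma~\ref{l:abelian} to the groups $G/F^{(i)}$ in turn.
\end{proof}

\begin{prop}\label{p:small}
If $G$ is $m$-sparse and $c(G)\le c$, then $G$ is $b$-almost abelian, with $b$ bounded in terms of $m$ and $c$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:quoted}(ii), $R=\Sol(G)$ has bounded index. Let $R=R_0>R_1>\dots>R_h=1$ be its lower Fitting series. By Lemma~\ref{l:nilpotent} and induction, $G/R_j$ is $b_j$-almost abelian, where $b_j$ depends only on $m$, $c$ and $j$. So it suffices to bound $h$, and we may assume that $h\ge m+13$.

Put $N/R_{m+2}=F(G/R_{m+2})$. Then $N\le R$, the index $|G:N|$ is bounded, and $R/N$ has Fitting height $m+1$. So $R/N$ contains more than $m$ classes of $G/N$. Hence some coset $gN\subseteq R$ is disjoint from $S$.

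Let $m+13\le j\le h$, and put $X=R/R_j$. By Gasch\"utz's theorem, $X/F(X)$ acts faithfully and completely reducibly on $\Irr(F(X)/\Phi(X))$. By Theorem~\ref{t:quoted}(v), some $\lambda$ in this module has its inertia group in $X$ contained in $F_{10}(X)$. Let $\chi_j\in\Irr(G/R_j)$ lie over $\lambda$. Since $F_{10}(X)$ is normal in $G/R_j$, the character $\chi_j$ vanishes on $X\setminus F_{10}(X)$.

The subgroup $R_{j-11}/R_j$ has Fitting height $11$, so it is not contained in $F_{10}(X)$. This has two consequences. First, $\ker\chi_j$ contains $R_j$ but not $R_{j-11}$, so the characters $\chi_j$ with $11\mid j$ are distinct. Second, $N/R_j\not\le F_{10}(X)$, because $R_{j-11}\le N$. So $\chi_j$ vanishes on at least half of $gN$, and $\mu(\cZ(\chi_j)\setminus S)\ge1/(2|G:N|)$. There are thus at most $2m|G:N|$ distinct characters $\chi_j$, and $h$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}}\label{s:proof}

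Suppose that $\anz(G)\le a$. By Lemma~\ref{l:sparse}, $G$ is $m$-sparse with $m=2a$. Let $\ell_0=\ell_0(m)$ be as in Proposition~\ref{p:large}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $|G:G'|\ge\ell_0$, then (a) holds by Proposition~\ref{p:large}. Otherwise Proposition~\ref{p:centraliser} bounds $c(G)$ in terms of $a$, and Proposition~\ref{p:small} gives (b). The final assertion is clear in case (a). In case (b) it is Lemma~\ref{l:degrees} with $A=1$. Take for $f$ any increasing function exceeding all the bounds obtained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(1) In case (a), different factors of a chief series below $G'$ give different nonlinear characters. So $G'$ is nilpotent of class at most $8a$. In case (b), $G$ has a normal subgroup of bounded index and class at most $2$. The assertion follows in both cases.

(2) By Proposition~\ref{p:large} we may assume that $|G:G'|<\ell_0$, and we show that $|G|$ is bounded. Every prime divisor of $|G|$ divides $|G:G'|$, so it is bounded. We also have a bound $c$ for $c(G)$, and (b) holds. After factoring out $N'$, we may assume that $N$ is abelian, of index at most $b=f(a)$.

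Choose $x$ with $|C_G(x)|\le c$. The set $\{[z,x]:z\in N\}$ is a subgroup of index at most $c$ in $N$, so its core $L$ in $G$ has bounded index. Let $L=L_0>\dots>L_s=1$ be part of a chief series of $G$. Its factors are central of prime order, and it suffices to bound $s$.

For $1\le j\le s$, choose $z_j\in N$ with $[z_j,x]\in L_{j-1}\setminus L_j$. Every $z\in z_jL_j$ has the same property, so the cosets $z_jL_j$ are pairwise disjoint. Each character in $\Irr(G/L_j)$ which is nontrivial on $L_{j-1}$ vanishes on $z_jL_j$. All degrees are at most $b$, so there are at least $|G:L_j|/(2b^2)$ such characters. Since $|S\cap N|\le mb$, at least $s-mb$ of the cosets avoid $S$. Each of these contributes at least $1/(2b^2)$ to the sum in Definition~\ref{d:sparse}. Hence $s\le mb+2mb^2$.

(3) Suppose that $|G:G'|\ge\ell_0$. By Proposition~\ref{p:large}, every nonlinear irreducible character is stable. It therefore vanishes on at least half of the cosets of $G'$, and so on at least $\ell_0/2>a$ classes. This contradicts the hypothesis. Hence $|G:G'|<\ell_0$ and (b) holds, so the nilpotent normal subgroup $C_N(N')$ has bounded index.
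\end{proof}

\end{document}
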